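# Effect of Octahedral Tilts on the Three-Dimensional Van Hove Singularity of Doped Lanthanum Cuprate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic theory of the density of states (DOS) of the HTT, LTO, and LTT phases of doped lanthanum cuprate, for one band with hopping between adjacent planes. This hopping is known to flatten the van Hove peak into a plateau, and the LTO tilt preserves the plateau. We show that an LTT tilt, however small, restores two logarithmic divergences in three dimensions. The DOS of the saddle region is found exactly. It has a notch of depth proportional to θ ln(1/θ) at small tilt θ, and a squared logarithm at a critical tilt. A sharp bound on the loss of broadened DOS, valid at every doping and interlayer hopping, limits the effect of the tilt on superconductivity.

PACS numbers: 71.20.-b, 74.25.Jb, 74.72.-h

---

The CuO₆ octahedra of La₂₋ₓMₓCuO₄ (M = Sr, Ba) can order in several ways. They are upright in the high temperature tetragonal (HTT) phase. They tilt about a diagonal of the Cu lattice in the low temperature orthorhombic (LTO) phase. In the low temperature tetragonal (LTT) phase they tilt about a Cu–O bond, and the axis turns by 90° from one plane to the next. Two well-known anomalies occur in LTT compounds. The transition temperature $T_c$ of the Ba system falls from about 30 K to a few kelvin near x = 1/8 [1]. The specific heat of the Nd and Eu substituted Sr systems peaks sharply near the van Hove doping [2].

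It is natural to ask how much of this comes from the DOS. In a single plane the LTT tilt splits the van Hove peak, while the LTO tilt does not unless spin-orbit coupling is included [3]. Pickett et al. [4] found a deep LTT notch in a band calculation. Norman et al. [5] found no visible change for either structure at the measured tilts, and recovered the notch at twice the LTT tilt. They attributed the difference to the quadratic growth of the splitting with tilt. Later work showed that interlayer hopping replaces the HTT peak by a finite plateau [6–8]. The debate over the specific heat has been conducted with this untilted three-dimensional band [2,7,9]. Here we treat tilt and interlayer hopping together, and find that the plateau is unstable against the LTT distortion.

We use one orbital per Cu, with real, spin-independent hoppings of finite range within a plane and between adjacent planes. The Cu sites are at $(x,y,l)$, with $x,y$ integers for even $l$ and half-integers for odd $l$. The tilt vector is

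$$(\theta_1,\theta_2)\cos\pi x\cos\pi y\quad(l\text{ even}),\qquad(\theta_2,\theta_1)\sin\pi x\sin\pi y\quad(l\text{ odd}).\tag{1}$$

LTO has $\theta_1=\theta_2$, LTT has $(\theta_1,\theta_2)=(\theta,0)$, and intermediate directions give the Pccn phase. For explicit results we take the standard HTT band $\epsilon+\epsilon_z$ [6,7],

$$\begin{aligned}\epsilon&=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y-2t''(\cos2k_x+\cos2k_y),\\ \epsilon_z&=-2t_z\cos\tfrac{k_x}{2}\cos\tfrac{k_y}{2}\,(\cos k_x-\cos k_y)^2\cos q,\end{aligned}$$

where $q=k_zc/2$ and $t_z>0$. The LTT tilt adds $(-1)^l d$, with $d=\frac12\Delta(\cos k_y-\cos k_x)$. The bands become

$$E_\pm=\epsilon\pm\sqrt{d^2+\epsilon_z^2}.\tag{2}$$

Yamase and Kohno [10] used hybridized bands of this type to discuss the Fermi surface. We define

$$a=t+2t'-4t'',\quad b=t-2t'+4t'',\quad w=4t_z,\quad W=\frac{w^2}{4a},\quad N_0=\frac1{2\pi^2\sqrt{ab}},$$

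and assume $a,b>0$. The DOS $N(E)$ is per Cu and per spin. Angular brackets denote the average over $q$, and $[X]_+^{-1/2}$ is zero for $X<0$.

We first need a consequence of symmetry, which holds for every choice of hoppings in our class. Let $X_l$ and $Y_l$ be the $(\pi,0)$ and $(0,\pi)$ waves confined to plane $l$. They are $\cos\pi x$ and $\cos\pi y$ for even $l$, and $\sin\pi x$ and $\sin\pi y$ for odd $l$. *These single-plane waves are exact eigenstates for every tilt.*

To see this, note that the pattern (1) is invariant under translation by $(1,\pm1,0)$, under inversion through any Cu, and under

$$R:(x,y,l)\to(1-x,-y,l),\qquad S:(x,y,l)\to(y+\tfrac12,x+\tfrac12,1-l).$$

By translation symmetry, the Hamiltonian $H$ mixes these waves only among themselves. Under $R$, the waves $X_0,Y_1$ are odd and $Y_0,X_1$ are even, so the two pairs do not mix. Under $S$ we have $X_0\to-Y_1$ and $Y_1\to X_0$. Hence $\langle X_0|H|Y_1\rangle=-\langle Y_1|H|X_0\rangle$, and this vanishes because $H$ is real and symmetric. The same holds for $Y_0,X_1$, and inversion extends the result to all adjacent planes.

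There are therefore two doubly degenerate levels with no dispersion in $q$. We put them at $\pm\Delta$, which fixes the zero of energy. A diagonal mirror exchanges $X$ with $Y$ and $\theta_1$ with $\theta_2$. Thus $\Delta=0$ for LTO, and $\Delta\propto\theta_1^2-\theta_2^2$ at small tilt, in agreement with Refs. [3,5].

Now let $\mathbf p$ be the in-plane momentum measured from the saddle point. By $R$, matrix elements within a pair are even in $\mathbf p$, and those between the pairs are odd. Inversion makes the $X_l$–$Y_l$ element even as well, so it vanishes. The remaining $X$–$Y$ mixing is of order $\theta t_zp^2$.

We start with the HTT and LTO phases. We work to second order in $\mathbf p$ and neglect this mixing against $tp^2$. Each saddle then has an indefinite quadratic dispersion plus $\cos q$ times a linear term. For HTT it is $-ap_x^2+bp_y^2+wp_x\cos q$. Completing the square gives a two-dimensional saddle at energy $W\cos^2q$. With a large cutoff $ap_x^2<\Lambda$,

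$$N_{\rm ref}(E)=N_0\Big\langle\ln\frac{4\Lambda}{|E-W\cos^2q|}\Big\rangle.\tag{3}$$

This is bounded, and equals $N_0\ln(16\Lambda/W)$ for $0\le E\le W$. It is the plateau of Refs. [6–8]. The square can be completed in the same way for LTO, so that tilt only changes the constants in Eq. (3), at order $\theta^2$.

The LTT phase is qualitatively different. *For the full lattice bands (2), with any $t_z$ and any $0<\Delta<4\min(a,b)$, the DOS diverges at both $E=\Delta$ and $E=-\Delta$:*

$$\liminf_{E\to\pm\Delta}\frac{N(E)}{\ln(t/|E\mp\Delta|)}\ \ge\ C_\pm=\frac1{4\pi^2}\big\langle[a_\pm(q)\,b_\pm]_+^{-1/2}\big\rangle>0,\tag{4}$$

where

$$a_\pm(q)=a\pm\frac\Delta4\mp\frac{w^2\cos^2q}{2\Delta},\qquad b_\pm=b\mp\frac\Delta4.$$

*The divergences survive every sufficiently small change of the hoppings within our class, including a distortion to Pccn.* It is known that a line of saddle points gives a logarithm in three dimensions [11]. In the present case symmetry supplies the line, and no parameter has to be tuned.

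For the proof, write $\mathbf p=r(\cos\phi,\sin\phi)$. The two levels are $2\Delta$ apart, so at small $r$ an analytic unitary transformation decouples them. It changes the diagonal blocks only at second order in the off-diagonal ones. By the parities found above, each $2\times2$ block has the form $\pm\Delta+r^2h(\phi,q)+O(r^3)$.

Suppose that, for $q$ in a closed interval $I\subset[0,\pi]$, a nondegenerate eigenvalue $h_j$ of $h$ vanishes at $\phi_0(q)$ with $\partial_\phi h_j\ne0$. Near that zero the band is $\pm\Delta+r^2g(r,\phi,q)$, where $g$ is smooth and equals $h_j$ at $r=0$. Put $e=E\mp\Delta$. For suitable constants $M$ and $r_0$, the equation $g=e/r^2$ has exactly one root near $\phi_0$ whenever $M|e|^{1/2}<r<r_0$. This root contributes to the DOS the amount

$$\frac1{8\pi^2}\int_I\frac{dq}\pi\int_{M|e|^{1/2}}^{r_0}\frac{dr}r\left[\frac1{|\partial_\phi h_j|}+O\Big(r+\frac{|e|}{r^2}\Big)\right]=\frac{\ln(t/|e|)}{16\pi^2}\int_I\frac{dq}{\pi|\partial_\phi h_j|}+O(1).\tag{5}$$

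The rest of the zone can only add to this.

For the bands (2), the eigenvalues of $h$ are $-a_\pm\cos^2\phi+b_\pm\sin^2\phi$ and the same function rotated by 90°. Where $a_\pm>0$ they have eight zeros in all, each with slope of magnitude $2\sqrt{a_\pm b_\pm}$. This range includes a neighborhood of $q=\pi/2$. The zeros are nondegenerate except at the finitely many $q$ with $a_\pm=b_\pm$. Exhausting the remaining $q$ by closed intervals gives Eq. (4). Such zeros persist under small changes of $h$, which proves the stability.

The whole line shape can be found in the saddle-point approximation,

$$E_\pm=-ap_x^2+bp_y^2\pm\sqrt{\Delta^2+w^2p_x^2\cos^2q}.\tag{6}$$

This is appropriate when $|E|$, $\Delta$, and $W$ are small compared with $a$ and $b$. It places no restriction on $\Delta/W$. Define

$$\kappa(v)=\Big\langle\Big[1-\frac{2W\cos^2q}{v}\Big]_+^{-1/2}\Big\rangle=\frac2\pi\begin{cases}K(2W/v),&v<0\text{ or }v>2W,\\ \sqrt{v/2W}\;K(v/2W),&0<v<2W,\end{cases}$$

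where $K(m)$ is the complete elliptic integral with parameter $m$. Let $D=|E^2-\Delta^2|^{1/2}$. *Up to terms that vanish as $\Lambda\to\infty$, the DOS of the bands (6) is*

$$\frac{N(E)}{N_0}=\ln\frac{4\Lambda}D+\begin{cases}\displaystyle\int_0^\infty d\eta\,\big[\kappa(E+D\,{\rm sgn}(E)\cosh\eta)-1\big],&|E|>\Delta,\\[3mm]\displaystyle\frac12\int_{-\infty}^\infty d\eta\,\big[\kappa(E+D\sinh\eta)-1\big],&|E|<\Delta.\end{cases}\tag{7}$$

To derive this, put $\omega=2W\cos^2q$, $u=ap_x^2$, and $\xi=\pm(\Delta^2+2\omega u)^{1/2}$. Integrating over $p_y$ and counting both saddles gives

$$\frac N{N_0}=\Big\langle\frac12\sum_\pm\int_0^\Lambda du\,[u(E+u-\xi)]_+^{-1/2}\Big\rangle.\tag{8}$$

At fixed $q$, let $s=\xi-E$ and $v=\omega u/s$. The integrand becomes $\kappa_\omega(v)\,du/u$, with $\kappa_\omega=[1-\omega/v]_+^{-1/2}$. We also have

$$2(v-E)=s+\frac{E^2-\Delta^2}s,\qquad\frac{du}u=\frac{dv}v+\frac{ds}s,\qquad\Big|\frac{ds}s\Big|=\frac{|dv|}\rho,$$

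where $\rho=(v^2-2Ev+\Delta^2)^{1/2}$. The points $\xi=\pm\Delta$ map to $v=0$, and the cutoff maps to $|v|\simeq L=(\omega\Lambda/2)^{1/2}$.

For $|E|<\Delta$, the variable $v$ covers $(-L,L)$ once, with weight $1/|v|+1/\rho$. For $E>\Delta$, the ranges $\xi<-\Delta$ and $\Delta<\xi<E$ each cover $v<0$, with weights $1/|v|\pm1/\rho$. The range $\xi>E$ covers $v>E+D$ twice, with weights $1/\rho\pm1/v$. The weights with a minus sign decay as $v^{-2}$ and may also be cut off at $L$. The total weight is then $2/|v|$ on $(-L,0)$ and $2/\rho$ on $(E+D,L)$. For $E<-\Delta$ these intervals are reflected.

On either half-line, $\int\kappa_\omega\,dv/|v|\simeq\ln(4L/\omega)$. In the terms with $1/\rho$ we substitute $d\eta=|dv|/\rho$ and write $\kappa_\omega=1+(\kappa_\omega-1)$. The constant gives $\ln(2L/D)$, and the two logarithms add to $\ln(4\Lambda/D)$. Averaging the remainder over $q$ gives Eq. (7). The average commutes with $\Lambda\to\infty$ because the integrand of Eq. (8) is $1/u+O(u^{-3/2})$ uniformly in $q$.

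The singularities now follow. The function $\kappa$ is smooth except at $v=0$, where it is continuous, and at $v=2W$, where $\kappa\simeq\pi^{-1}\ln(32W/|v-2W|)$. At large $|v|$, $\kappa-1=O(1/v)$. Equation (7) is therefore finite unless $E=\pm\Delta$. As $D\to0$, the argument of $\kappa$ stays near $E$ until $|\eta|$ reaches $\ell=\ln(\Delta/D)$, and larger $|\eta|$ contribute $O(1)$. If $\kappa$ is smooth at $\pm\Delta$, we get $\kappa(\pm\Delta)\ell+O(1)$, that is,

$$N(E)=\tfrac12N_0\,\kappa(\pm\Delta)\ln\frac\Delta{|E\mp\Delta|}+O(1).\tag{9}$$

The coefficient is $C_\pm$ without the small terms $\Delta/4$.

The exception is the upper peak at the critical splitting $\Delta=2W$. There the integrand is $(\ell-|\eta|)/\pi$, plus terms whose integral is $O(\ell)$. We obtain $\ell^2/2\pi+O(\ell)$, or

$$N(E)=\frac{N_0}{8\pi}\ln^2\frac\Delta{|E-\Delta|}+O\Big(\ln\frac\Delta{|E-\Delta|}\Big)\qquad(\Delta=2W).\tag{10}$$

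At this tilt, interlayer hopping makes the divergence stronger than that of an isolated plane.

Between the peaks lies a notch. Write $\delta N=N-N_{\rm ref}$, with the same $a$, $b$, and $w$ in both terms. At $E=0$ the weight found above is $1/|v|+(v^2+\Delta^2)^{-1/2}$, and $\Delta=0$ gives the plateau. Hence

$$-\frac{\delta N(0)}{N_0}=\frac12\int_0^\infty dv\,[\kappa(v)+\kappa(-v)]\Big[\frac1v-\frac1{\sqrt{v^2+\Delta^2}}\Big].\tag{11}$$

This is positive and strictly increasing in $\Delta$, so the notch has no threshold.

For small $v$, the expansions of $K$ give

$$\kappa(v)+\kappa(-v)=\sqrt{\frac v{2W}}\Big[1+\frac1\pi\ln\frac{32W}v\Big]\big[1+O(v/W)\big].$$

We scale $v$ by $\Delta$ and use

$$\int_0^\infty ds\,s^{\sigma-1}\Big(1-\frac s{\sqrt{1+s^2}}\Big)=\frac1{2\sigma}B\Big(\frac{1+\sigma}2,1-\frac\sigma2\Big),$$

where $B$ is the beta function. At $\sigma=1/2$ this equals $B(\frac34,\frac34)\simeq1.694$, and its logarithmic derivative is $-2$. Therefore

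$$-\frac{\delta N(0)}{N_0}=\frac{B(\frac34,\frac34)}{2\pi}\sqrt{\frac\Delta{2W}}\Big[\ln\frac{32W}\Delta+\pi+2\Big]+O\Big[\Big(\frac\Delta W\Big)^{3/2}\ln\frac W\Delta\Big].\tag{12}$$

The width of the notch is quadratic in the tilt, but its depth is of order $\theta\ln(1/\theta)$.

We next ask how much of this structure survives broadening. Let $\delta N_\Gamma$ be $\delta N$ convolved with a Lorentzian of half-width $\Gamma$. *For the bands (6),*

$$\delta N_\Gamma(E)=N_0\,{\rm Re}\Big\langle\int_0^\infty d\eta\,\Big[\frac\zeta{\sqrt{\zeta^2-\beta^2}}-1\Big]\Big\rangle,\tag{13}$$

where

$$\beta=\Delta\,{\rm sech}\,\eta,\qquad\zeta=E+i\Gamma-W\cos^2q\,\tanh^2\eta,$$

and the root has positive imaginary part. The bracket is the broadened anomaly of a BCS or Peierls gap $\beta$ [12]. Bilbro and McMillan [13] modelled a structural transition by one such gap on part of the Fermi surface, and Ref. [5] fitted that model to the LTO transition. Equation (13) shows that the LTT tilt acts exactly as a positive superposition of such gaps, with no fitted parameter.

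To prove Eq. (13), fix $q$. Broadening replaces $E$ by $z=E+i\Gamma$ in Eq. (8), with the real part taken at the end. After the $\Delta=0$ term is subtracted, the integral converges as $\Lambda\to\infty$ and is analytic for ${\rm Im}\,z>0$. For large imaginary $z$ we have $\xi^2<|z+u|^2/2$ for all $u\ge0$. We may then integrate term by term in

$$\frac12\sum_\pm(z+u-\xi)^{-1/2}=\sum_j\frac{(\frac12)_{2j}}{(2j)!}\,\frac{(\Delta^2+2\omega u)^j}{(z+u)^{2j+1/2}},$$

where $(x)_j$ is the rising factorial. Each integral is

$$\int_0^\infty du\,u^{m-1/2}(z+u)^{-2j-1/2}=z^{m-2j}B(m+\tfrac12,2j-m).$$

With $j=m+n$, the subtracted sum is

$$\sum_{m\ge0,\;n\ge1}\frac{(\frac12)_m\,(m+2n-1)!}{4^n\,m!\,n!\,(\frac12)_{m+n}}\;\frac{(\omega/2)^m\Delta^{2n}}{z^{m+2n}}.\tag{14}$$

Now expand the integral in Eq. (13), using $\int_0^\infty\tanh^{2m}\eta\;{\rm sech}^{2n}\eta\,d\eta=\frac12B(m+\frac12,n)$. The coefficient of the same monomial is

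$$\frac{(\frac12)_n}{n!}\,\frac{(2n)_m}{m!}\,\frac{(\frac12)_m\,(n-1)!}{2\,(\frac12)_{m+n}}.$$

This equals the coefficient in Eq. (14), since $(2n-1)!=\frac12\,4^n(n-1)!\,(\frac12)_n$. Both functions are analytic in the upper half-plane, so they agree throughout it.

Equation (13) yields a sharp bound. Write $\zeta=i\beta\sinh(\alpha+i\psi)$, with $\alpha>0$ and $|\psi|<\pi/2$. Then

$${\rm Re}\,\frac\zeta{\sqrt{\zeta^2-\beta^2}}=\frac{\sinh2\alpha}{\cosh2\alpha+\cos2\psi},$$

which lies between $\tanh\alpha$ and $\coth\alpha$. Since $\Gamma=\beta\sinh\alpha\cos\psi\le\beta\sinh\alpha$, it also lies between $(1+\beta^2/\Gamma^2)^{-1/2}$ and $1+\beta^2/2\Gamma^2$. The integrals over $\eta$ are elementary, and *for all $E$, $W$, $\Delta$, and $\Gamma>0$,*

$$-\frac12\ln\Big(1+\frac{\Delta^2}{\Gamma^2}\Big)\ \le\ \frac{\delta N_\Gamma(E)}{N_0}\ \le\ \frac{\Delta^2}{2\Gamma^2}.\tag{15}$$

The lower bound is attained at $W=E=0$. At fixed resolution, the effect of the splitting is thus at most of order $\theta^4$.

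The same substitution gives $|\sqrt{\zeta^2-\beta^2}-\zeta|=\beta e^{-\alpha}\le\beta$. The quantity inside the modulus is the energy integral of the bracket in Eq. (13). At any fixed chemical potential, the splitting therefore changes the number of electrons per Cu, counting both spins, by at most $\pi N_0\Delta$.

We close this part with two terms that lie outside our class of Hamiltonians. One is a hopping $t_c$ between second-neighbor planes. The other is the staggered in-plane spin-orbit hopping $\lambda$ induced by the tilt [14]. The latter connects $X_l$ only to $Y_l$, so it has no element within either level. Together they change the decoupled blocks, and their $\phi$ derivatives, by $O(|t_c|+|\lambda|r+\lambda^2)$. Inversion and time reversal keep the bands in Kramers pairs, which remain smooth near the zeros used above. For fixed $\Delta$ and small $t_c$ and $\lambda$, Eq. (5) therefore holds with $|e|$ replaced by $|e|+|t_c|+\lambda^2/\Delta$. The logarithm is guaranteed only down to that scale. A recent density functional estimate of the spin-orbit energy is 5–10 meV [15], so we expect finite peaks in real crystals.

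We now turn to experiment. Photoemission on the Eu substituted compound gives $t=0.19$ eV, $t'=-0.14t$, and $t''=t_z=0.07t$ [7]. Then $W\simeq8.5$ meV and $N_0\simeq0.32\ {\rm eV}^{-1}$. A DOS of $N_0$ corresponds to a specific heat coefficient of 1.5 mJ/mol K². The usual estimate $t_y/t_x\simeq\cos2\theta$ [16] gives $\Delta\simeq4t\theta^2$, or 3.7–5.8 meV for tilts of 4°–5°. On this rough estimate the critical tilt of Eq. (10) is 8°–9°, about twice the observed one.

At 4° the leading term of Eq. (12) is already about $1.2N_0$. The avoided crossing behind it, however, has a typical width $|p_x|\sim\Delta/w\simeq0.07$, about 2% of $\pi$. The spline fit to 144 k points in Ref. [5] may not have resolved so narrow a feature, though we have not tested this.

For the specific heat we use the scattering rate $\hbar/\tau=2\Gamma=0.04t$ quoted for the Nd and Eu compounds [2,7]. At 4°, Eq. (15) confines the change in $C/T$ to between about $-0.5$ and $+0.7$ mJ/mol K², at any fixed chemical potential. The measured peak is about 20 mJ/mol K² [2]. With that scattering rate the restored divergences cannot account for it. Interlayer hopping alone, on the other hand, does not exclude a band logarithm in an LTT crystal.

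For superconductivity we assume, as in Refs. [5,13], a pair potential $V$ that does not depend on the structure. With $k_B=1$, the transition occurs at $V\chi(T)=1$, where

$$\chi(T)=\int dE\,N(E)\,\frac{\tanh[(E-\mu)/2T]}{2(E-\mu)}.$$

The Matsubara expansion of the kernel is a positive sum of Lorentzians. Taking $\delta N$ from the saddle region, we can apply Eq. (15) to each term:

$$\delta\chi=\sum_{n=1,3,\dots}\frac2n\,\delta N_{n\pi T}(\mu)\ \ge\ -N_0\sum_{n=1,3,\dots}\frac1n\ln\Big[1+\Big(\frac\Delta{n\pi T}\Big)^2\Big].$$

Also, $-d\chi/d\ln T$ is the thermally averaged DOS at $\mu$. Let $T_0$ be the transition temperature at $\Delta=0$. Suppose that the averaged DOS at $\Delta=0$ is at least $\nu N_0$ between $T_1$ and $T_0$. Then

$$T_c\ge T_1\quad\text{whenever}\quad\nu\ln\frac{T_0}{T_1}\ \ge\sum_{n=1,3,\dots}\frac1n\ln\Big[1+\Big(\frac\Delta{n\pi T_1}\Big)^2\Big].\tag{16}$$

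Take $T_0=30$ K, the larger splitting $\Delta=5.8$ meV, and $\nu=3$, which corresponds to 4.6 mJ/mol K². At $T_1=24$ K the left side is 0.67 and the right side is below 0.63. Hence $T_c$ remains above 24 K, and the two crystals being compared differ in doping by at most 0.006. Under these assumptions the splitting cannot explain the collapse at x = 1/8. Reference [5] reached this conclusion by inspecting DOS curves, and noted that the position of the van Hove peak depends on the band method. The right side of Eq. (16) is independent of that position and of the interlayer hopping.

In summary, the three-dimensional van Hove plateau survives the LTO tilt but not the LTT tilt. With spin-independent hopping up to adjacent planes, the LTT structure has lines of saddle points fixed by symmetry and a divergent DOS. In the saddle region the DOS is given by Eq. (7) at every tilt. The change is large at high resolution, while Eqs. (15) and (16) keep its thermodynamic effects small at the observed tilts.
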